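\documentclass[a4paper,11pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}

\title{\bf A short proof of the sandpile asymptotics for the $p$-Laplacian equation with critical gradient absorption}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider nonnegative, compactly supported solutions of
$$
\partial_t u-\Delta_p u+|\nabla u|^{p-1}=0\,,\qquad p>2\,,
$$
in $\RR^N$. Iagar, Lauren\c cot and V\'azquez proved that, after a scaling with logarithmic corrections, they converge uniformly to an explicit sandpile profile. We obtain this theorem by comparison with one subsolution and one supersolution. The subsolution is given by a quadrature, fits below any nontrivial initial datum, and tends to the exact limit profile. The proof also yields the rate of convergence $O(\log\log t/\log t)$. A variant shows that this rate is optimal for $N\ge2$ and locates the free boundary up to a bounded error.
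\end{abstract}

\section{Introduction and main results}

This paper concerns the large-time behaviour of the Cauchy problem
\begin{equation}\label{eq}
\partial_t u-\Delta_p u+|\nabla u|^{q}=0\quad\mbox{in } Q:=(0,\infty)\times\RR^N\,,\qquad u(0)=u_0\,,
\end{equation}
where $N\ge1$, $p>2$ and $\Delta_pu=\mathrm{div}(|\nabla u|^{p-2}\nabla u)$. The initial datum satisfies, for some $R_0>0$,
\begin{equation}\label{data}
u_0\in W^{1,\infty}(\RR^N)\,,\quad u_0\ge0\,,\quad u_0\not\equiv0\,,\quad \mathrm{supp}\,u_0\subset B(0,R_0)\,.
\end{equation}
Two exponents, $q_1=p-1$ and $q_2=p-N/(N+1)$, separate the possible regimes (see \cite{BL,ILV} and the references there):

\noindent (i) for $q>q_2$ diffusion prevails, and at $q=q_2$ the diffusive profile survives with logarithmic corrections \cite{IL};

\noindent (ii) for $q_1<q<q_2$ both terms contribute to a self-similar regime;

\noindent (iii) for $1<q<q_1$ absorption prevails and the support remains bounded \cite{LV}.

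\noindent Our subject is the borderline case
$$
q=p-1\,,
$$
which was settled by Iagar, Lauren\c cot and V\'azquez \cite{ILV}. Their proof is the only one we are aware of. It starts from the decay and gradient estimates of \cite{BL} and reduces the problem to radially non-increasing data. It then chains three families of subsolutions, one of which comes from a phase-plane study of travelling waves. Finally, it identifies the limit by half-relaxed limits and a uniqueness theorem for the eikonal equation. We show that a single subsolution replaces all these steps.

\subsection{Well-posedness and comparison}

By \cite[Theorem~1.1]{BL}, problem \eqref{eq}--\eqref{data} has a unique nonnegative, bounded and continuous viscosity solution $u$. The only other result we use is the standard comparison principle, stated in the Appendix. We write $r_+=\max\{r,0\}$ and
$$
m:=\frac{p-1}{p-2}>1\,.
$$
The constants $C$, and those implied by $O(\cdot)$, depend only on $p$, $N$ and $u_0$.

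\subsection{Main results}

\noindent\textbf{Asymptotic behaviour.} The following is \cite[Theorem~1.1]{ILV}, with a rate of convergence added.

\begin{theorem}\label{th.main}
Let $u$ solve \eqref{eq}--\eqref{data} with $q=p-1$, and put $c_p=(p-2)^{1/(p-2)}(p-1)^{m}$. Then, as $t\to\infty$,
\begin{equation}\label{main}
\sup_{x\in\RR^N}\left|\frac{c_p\,t^{1/(p-2)}}{(\log t)^{m}}\,u(t,x)-\left(1-\frac{(p-2)|x|}{\log t}\right)_+^{m}\right|=O\left(\frac{\log\log t}{\log t}\right).
\end{equation}
Moreover, $\|u(t)\|_\infty=O(t^{-1/(p-2)}(\log t)^m)$, and $u(t)$ is supported in a ball of radius $O(\log t)$.
\end{theorem}

The complete proof occupies Sections~\ref{sec.bar}--\ref{sec.proof}.

\medskip

\noindent\textbf{Propagation of the positivity set.} Let $\cP_u(t):=\{x\in\RR^N:\ u(t,x)>0\}$. According to \cite[Theorem~1.2]{ILV}, this set extends to a distance $(1+o(1))\log t/(p-2)$ in every direction. We recover that fact along the way. With little extra work we also find the next term, which appears to be new.

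\begin{theorem}\label{th.fb}
Under the same assumptions, there is $C>0$ such that, for large $t$,
$$
B(0,\sigma(t)-C)\subset\cP_u(t)\subset B(0,\sigma(t)+C)\,,\qquad \sigma(t):=\frac{\log t}{p-2}-(N-1)\log\log t\,.
$$
\end{theorem}

This is proved in Section~\ref{sec.fb} and is not needed for Theorem~\ref{th.main}.

\medskip

\noindent\textbf{The barriers.} In rescaled variables, the pressure of the expected limit is a cone of slope one that rises with unit speed. This cone is a supersolution. To get a subsolution we round it off, keep its shape fixed, and lift it at the speed that Darcy's law prescribes at the edge of its support. While the support is small, the barrier looks like a Barenblatt profile and fits below the datum. When the support is large, the rounding becomes negligible.

The change of variables \eqref{scal} and the conical supersolution are taken from \cite{ILV}, and the use of the pressure is classical. Related barriers appear in neighbouring problems, because radially non-increasing solutions of \eqref{eq} solve the $p$-Laplacian equation with weight $e^{|x|}$. We mention the work of V\'azquez \cite{V} on hyperbolic space, the two-sided bounds of Grillo, Muratori and V\'azquez \cite{GMV} on negatively curved manifolds, and the barriers of Andreucci and Tedeev \cite{AT} for exponential weights. The shift in Theorem~\ref{th.fb} is analogous to the one found by Du, Quir\'os and Zhou \cite{DQZ} for the porous medium equation with Fisher--KPP reaction. No result of these papers is used below.

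\section{Scaling variables and barriers}\label{sec.bar}

Set
\begin{equation}\label{scal}
\tau:=\frac{\log(1+(p-2)t)}{p-2}\,,\qquad u(t,x)=e^{-\tau}v(\tau,x)\,.
\end{equation}
Since $d\tau/dt=e^{-(p-2)\tau}$, problem \eqref{eq} becomes
\begin{equation}\label{eqv}
\cL v:=\partial_\tau v-\Delta_pv+|\nabla v|^{p-1}-v=0\quad\mbox{in } Q\,,\qquad v(0)=u_0\,.
\end{equation}
This smooth change of variables preserves viscosity subsolutions and supersolutions, so the comparison principle applies to \eqref{eqv}.

Call $\psi\in C^1([0,\infty))$ \emph{admissible} if it is concave and non-decreasing, with $0<\psi\le1$ on $(0,\infty)$. Given such a $\psi$ and $\rho_0>0$, let $\rho(\tau)$ solve
\begin{equation}\label{ode}
\rho'=\psi(\rho)\,,\qquad\rho(0)=\rho_0\,,
\end{equation}
so that $\rho_0\le\rho(\tau)\le\rho_0+\tau$. We define
\begin{equation}\label{bar}
g:=\psi^{1/(p-1)}\,,\qquad Z(\tau,x):=\frac1m\int_{|x|}^{\rho(\tau)}g(s)\,ds\,,\qquad V:=Z_+^m\,.
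\end{equation}
The function $V$ is continuous, its positivity set at time $\tau$ is $B(0,\rho(\tau))$, and $V\le(\rho/m)^m$.

\begin{lemma}\label{lem}
Let $\psi$ be admissible and $\rho_0>0$.

\noindent{\rm (i)} $V$ is a viscosity subsolution of $\cL v=0$ if $\psi(0)=0$ and
\begin{equation}\label{sub}
\psi+\frac{N-1}{r}\,\psi+2m\,\psi'\le1\quad\mbox{for } r>0\,.
\end{equation}

\noindent{\rm (ii)} $V$ is a viscosity supersolution of $\cL v=0$ if
\begin{equation}\label{super}
\psi+\frac{N-1}{r}\,\psi\ge1\quad\mbox{for } r>0\,.
\end{equation}
\end{lemma}

\begin{proof}
Write $r=|x|$ and $\rho=\rho(\tau)$.

\medskip

\noindent\textbf{Step 1. The region $0<r<\rho$.} Here $V$ is of class $C^2$. Since $(m-1)(p-1)=m$, we have
$$
\partial_\tau V=Z^{m-1}(g\psi)(\rho)\,,\qquad \partial_rV=-Z^{m-1}g(r)\,,\qquad|\nabla V|^{p-1}=Z^m\psi(r)\,,
$$
and
$$
-\Delta_pV=r^{1-N}\partial_r\left(r^{N-1}Z^m\psi\right)=-Z^{m-1}(g\psi)(r)+Z^m\left(\psi'+\frac{N-1}{r}\,\psi\right).
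$$
Therefore
\begin{equation}\label{LV}
\frac{\cL V}{V}=\frac{(g\psi)(\rho)-(g\psi)(r)}{Z}+\psi'(r)+\frac{N-1}{r}\,\psi(r)+\psi(r)-1\,.
\end{equation}
Now $(g\psi)'=\frac{p}{p-1}\,g\psi'$, and $0\le\psi'(s)\le\psi'(r)$ for $s\ge r$. Integrating over $(r,\rho)$ and using $pm/(p-1)=2m-1$, we get
\begin{equation}\label{key}
0\le(g\psi)(\rho)-(g\psi)(r)\le(2m-1)\,\psi'(r)\,Z\,,\qquad 0\le r<\rho\,.
\end{equation}
By \eqref{LV} and \eqref{key}, condition \eqref{sub} gives $\cL V\le0$, and condition \eqref{super} gives $\cL V\ge0$.

\medskip

\noindent\textbf{Step 2. The region $r\ge\rho$.} As $m>1$, the function $V$ is $C^1$ near such a point, and it vanishes at the point together with its first derivatives. The same is then true of any test function $\varphi$ touching $V$ there. Since $p>2$, $\Delta_p\varphi$ vanishes wherever $\nabla\varphi$ does. Hence $\cL\varphi=0$ at that point.

\medskip

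\noindent\textbf{Step 3. The origin.} In case (i) we have $g(0)=0$, so $V$ is $C^1$ near $(\tau,0)$ and $\nabla V(\tau,0)=0$. Letting $r\to0$ in \eqref{sub} shows that $2m\psi'(0)\le1$. By \eqref{key} with $r=0$, a test function $\varphi$ touching $V$ at $(\tau,0)$ satisfies there
$$
\cL\varphi=\partial_\tau V-V\le\big((2m-1)\psi'(0)-1\big)V\le0\,.
$$
In case (ii), concavity gives $\psi(s)\ge s\psi(1)$ for $s\le1$. Thus $V(\tau,x)\le V(\tau,0)-c|x|^{p/(p-1)}$ for small $|x|$ and some $c>0$. Since $p/(p-1)<2$, no $C^2$ function touches $V$ from below at $(\tau,0)$, and there is nothing to check.
\end{proof}

\section{Two-sided bounds for the pressure}\label{sec.press}

The pressure of $v$ is $P:=m\,v^{1/m}$. It stays within a logarithmic distance of a cone.

\begin{proposition}\label{prop}
There is $C>0$ such that, for all $\tau\ge0$ and $x\in\RR^N$,
\begin{equation}\label{two}
\big(\tau-|x|-C\log(2+\tau)\big)_+\le P(\tau,x)\le\big(\tau-|x|+C\big)_+\,.
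\end{equation}
\end{proposition}

\begin{proof}
\textbf{Upper bound.} Take $\psi\equiv1$, which satisfies \eqref{super}, and $\rho_0=R_0+m\|u_0\|_\infty^{1/m}$. Then $V=m^{-m}(\rho_0+\tau-|x|)_+^m$ and $V(0)\ge u_0$. By comparison $v\le V$, which is the upper bound.

\medskip

\noindent\textbf{Lower bound.} Take
$$
\psi(r)=\frac{r}{r+K}\,,\qquad K:=N-1+2m\,.
$$
This function is admissible and vanishes at $0$. It satisfies \eqref{sub} because $\psi'\le\psi/r$ and $\psi+K\psi/r=1$. Pick $x_0$ with $u_0(x_0)>0$, and then $\rho_0>0$ so small that $u_0\ge(\rho_0/m)^m$ in $B(x_0,\rho_0)$. Then $V(0,x-x_0)\le u_0(x)$ in $\RR^N$, and by comparison $V(\tau,x-x_0)\le v(\tau,x)$ in $Q$.

Let $r=|x-x_0|$. Since $g\ge\psi=1-K/(s+K)$, we obtain for $r\le\rho$
$$
P(\tau,x)\ge\int_r^\rho\psi(s)\,ds\ge\rho-r-K\log\left(1+\frac{\rho}{K}\right).
$$
The resulting inequality also holds for $r>\rho$, where its right-hand side is negative. Integration of \eqref{ode} gives $\rho=\rho_0+\tau-K\log(\rho/\rho_0)$. As $\rho\le\rho_0+\tau$, we conclude that
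$$
P(\tau,x)\ge\tau-|x|-|x_0|-K\log\left(1+\frac{\tau}{\rho_0}\right)-K\log\left(1+\frac{\rho_0+\tau}{K}\right).
$$
Together with $P\ge0$, this is the lower bound.
\end{proof}

In particular, $\cP_u(t)$ lies between the balls centred at $0$ with radii $\tau-C\log(2+\tau)$ and $\tau+C$. This already proves \cite[Theorem~1.2]{ILV}.

\section{Proof of Theorem~\ref{th.main}}\label{sec.proof}

It only remains to return to the original variables. Put $\ell:=\log t/(p-2)$, so that $\tau=\ell+O(1)$ as $t\to\infty$. By \eqref{two},
$$
\frac{P(\tau,x)}{\ell}=\left(1-\frac{|x|}{\ell}\right)_++O\left(\frac{\log\ell}{\ell}\right)\quad\mbox{uniformly in } x\in\RR^N\,.
$$
On the other hand, $u=e^{-\tau}(P/m)^m$ and the definition of $c_p$ give
\begin{equation}\label{back}
\frac{c_p\,t^{1/(p-2)}}{(\log t)^m}\,u(t,x)=\left(\frac{(p-2)t}{1+(p-2)t}\right)^{1/(p-2)}\left(\frac{P(\tau,x)}{\ell}\right)^m.
\end{equation}
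The first factor on the right is $1+O(1/t)$, and $s\mapsto s^m$ is Lipschitz continuous on $[0,2]$. This proves \eqref{main}, and with it the decay of $\|u(t)\|_\infty$. The bound on the support is contained in \eqref{two}. \qed

\section{Propagation of the positivity set}\label{sec.fb}

\noindent\textbf{Proof of Theorem~\ref{th.fb}.} Let $n:=N-1$. We apply Lemma~\ref{lem} to two functions $\psi$ that both behave like $1-n/r$ at infinity.

For the outer ball, take $\psi(r)=r/(r+n)$, understood as $\psi\equiv1$ if $n=0$. Then \eqref{super} holds with equality. Since $\int_{R_0}^\infty g=\infty$, we have $V(0)\ge u_0$ for large $\rho_0$. Hence $v\le V$ and $\cP_u(t)\subset B(0,\rho(\tau))$.

For the inner ball, fix $L>n$ with $(L-n)^2\ge2m(2L-n)$ and take
$$
\psi(r)=1-\frac{n}{r+L}-\frac{L(L-n)}{(r+L)^2}=\frac{r\,(r+2L-n)}{(r+L)^2}\,.
$$
This function is admissible and vanishes at $0$. It satisfies \eqref{sub} because
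\begin{equation}\label{slack}
1-\psi-\frac nr\,\psi=\frac{(L-n)^2}{(r+L)^2}\qquad\mbox{and}\qquad\psi'\le\frac{2L-n}{(r+L)^2}\,.
\end{equation}
Choosing $x_0$ and $\rho_0$ as in the lower bound of Proposition~\ref{prop}, we get $B(x_0,\rho(\tau))\subset\cP_u(t)$.

In both cases $1/\psi(r)=1+n/r+O(r^{-2})$ on $[\rho_0,\infty)$; in the second case, divide the identity in \eqref{slack} by $\psi$. Therefore
$$
\tau=\int_{\rho_0}^{\rho}\frac{dr}{\psi(r)}=\rho+n\log\rho+O(1)\,.
$$
It follows that $\rho/\tau\to1$, and then that $\rho=\tau-n\log\tau+O(1)=\sigma(t)+O(1)$. \qed

\begin{remark}\rm
The rate in \eqref{main} cannot be improved when $N\ge2$. Indeed, the supersolution above gives $P(\tau,0)\le\rho=\ell-n\log\ell+O(1)$, which is less than $\ell$ for large $t$. The expression \eqref{back} at $x=0$ is then at most $\rho/\ell$. So the left-hand side of \eqref{main} is at least $(n\log\ell-C)/\ell$.
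\end{remark}

\section*{Appendix. The comparison principle}

Equation \eqref{eq} with $q=p-1$ reads $\partial_tu+F(\nabla u,D^2u)=0$, where
$$
F(\xi,X)=-|\xi|^{p-2}\,\mathrm{tr}\,X-(p-2)|\xi|^{p-4}\langle X\xi,\xi\rangle+|\xi|^{p-1}\,,\qquad F(0,X)=0\,.
$$
For $p>2$, the function $F$ is continuous, and it is non-increasing in the symmetric matrix $X$. Viscosity solutions are thus understood in the usual sense \cite{CIL}, with $C^2$ test functions. We use the following special case of \cite[Theorem~2.1]{GGIS}.

\medskip

\noindent\textbf{Comparison principle.} \emph{Let $F(\xi,X)$ be continuous and non-increasing in $X$, and let $T>0$. Let $u_1$ and $u_2$ be bounded continuous functions on $[0,T]\times\RR^N$ which are, respectively, a viscosity subsolution and a viscosity supersolution of $\partial_tu+F(\nabla u,D^2u)=0$. If $u_1(0)$ and $u_2(0)$ are uniformly continuous and $u_1(0)\le u_2(0)$, then $u_1\le u_2$ in $[0,T)\times\RR^N$.}

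\medskip

It applies, for every $T$, to $u$ and the translates of $e^{-\tau}V$. These functions are continuous, are bounded on bounded time intervals, and have compactly supported initial values.

\begin{thebibliography}{99}

\bibitem{AT} D.~Andreucci and A.~F.~Tedeev, \emph{A supersolution approach to doubly degenerate parabolic equations with weights}, arXiv:2512.20373.

\bibitem{BL} J.-Ph.~Bartier and Ph.~Lauren\c cot, \emph{Gradient estimates for a degenerate parabolic equation with gradient absorption and applications}, J. Funct. Anal. \textbf{254} (2008), 851--878.

\bibitem{CIL} M.~G.~Crandall, H.~Ishii and P.-L.~Lions, \emph{User's guide to viscosity solutions of second order partial differential equations}, Bull. Amer. Math. Soc. \textbf{27} (1992), 1--67.

\bibitem{DQZ} Y.~Du, F.~Quir\'os and M.~Zhou, \emph{Logarithmic corrections in Fisher--KPP type porous medium equations}, arXiv:1806.02022.

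\bibitem{GGIS} Y.~Giga, S.~Goto, H.~Ishii and M.-H.~Sato, \emph{Comparison principle and convexity preserving properties for singular degenerate parabolic equations on unbounded domains}, Indiana Univ. Math. J. \textbf{40} (1991), 443--470.

\bibitem{GMV} G.~Grillo, M.~Muratori and J.~L.~V\'azquez, \emph{The porous medium equation on Riemannian manifolds with negative curvature. The large-time behaviour}, arXiv:1604.06126.

\bibitem{IL} R.~G.~Iagar and Ph.~Lauren\c cot, \emph{Large time behavior for a quasilinear diffusion equation with critical gradient absorption}, arXiv:1503.07704.

\bibitem{ILV} R.~G.~Iagar, Ph.~Lauren\c cot and J.~L.~V\'azquez, \emph{Asymptotic behaviour of a nonlinear parabolic equation with gradient absorption and critical exponent}, Interfaces Free Bound. \textbf{13} (2011), 271--295; arXiv:1002.2094.

\bibitem{LV} Ph.~Lauren\c cot and J.~L.~V\'azquez, \emph{Localized non-diffusive asymptotic patterns for nonlinear parabolic equations with gradient absorption}, arXiv:0709.2082.

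\bibitem{V} J.~L.~V\'azquez, \emph{Fundamental solution and long time behaviour of the porous medium equation in hyperbolic space}, arXiv:1408.5588.

\end{thebibliography}

\end{document}
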